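\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\rd}{\,\mathrm d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Discorrelation near the square root]{Discorrelation of the M\"obius function with linear phases in intervals of almost square-root length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, uniformly in $\alpha\in\R$,
\[
\sum_{x<n\leq x+H}\mu(n)e(n\alpha)=o(H)
\]
for $x^{1/2}(\log x)^{1-\log 2+\eps}\leq H\leq x$, where $1-\log 2=0.3068\ldots$. We also show that the sum is $O(x^{1/4}H^{1/2}(\log x)^{1/4+\eps})$ for every $1\leq H\leq x$. This improves both the range $H\geq x^{0.58+\eps}$ and the saving in a theorem of Pliego and Wang.

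We use the recently proved Riemann hypothesis for Dirichlet $L$-functions, from which the classical argument gives $H\geq x^{1/2+\eps}$. The further gain comes from a bound for the $k$th moment of $\log L(s,\chi)$ on a line that depends on $k$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sums
\[
S(x,H;\alpha)=\sum_{x<n\leq x+H}\mu(n)e(n\alpha).
\]
We ask how small $H$ can be if there is to be cancellation for every large $x$ and every frequency $\alpha$. Our main result comes within a small power of $\log x$ of $x^{1/2}$.

\begin{theorem}\label{thm:main}
Let $0<\eps\leq1/4$ and $x^{1/2}(\log x)^{1-\log 2+\eps}\leq H\leq x$. Then
\[
\sup_{\alpha\in\R}|S(x,H;\alpha)|\ll H(\log x)^{-\eps^2/4}.
\]
\end{theorem}

Zhan \cite{Zhan} obtained cancellation for $H\geq x^{5/8+\eps}$. Matom\"aki and Ter\"av\"ainen \cite{MT} reached $H\geq x^{3/5+\eps}$ with the bound $H(\log x)^{-1/3+\eps}$, and an arbitrary power of $\log x$ was later saved in that range in \cite{MPPTW}. Pliego and Wang \cite[Theorem 1.1]{PW} proved the bound $H(\log x)^{-1/3+\eps}$ for $H\geq x^{0.58+\eps}$.

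After these papers appeared, Alp\"oge and Claude \cite{Al} released a proof, formalized in Lean, of the Riemann hypothesis for Dirichlet $L$-functions. Written accounts are given in \cite{Banks,Liu}. We state this result as Theorem~\ref{thm:grh}, and all our theorems depend on it. Combined with the argument of Baker and Harman \cite{BH}, it gives
\begin{equation}\label{eq:classical}
S(x,H;\alpha)\ll x^{1/4+\eps}H^{1/2},
\end{equation}
and hence cancellation for $H\geq x^{1/2+\eps}$. We regard \eqref{eq:classical} as the bound to be improved. For the single frequency $\alpha=0$, Maier and Montgomery \cite{MM} deduced from the Riemann hypothesis that there is cancellation for $H\geq x^{1/2}(\log x)^A$, with a certain constant $A$; see also the survey \cite{Ha2}.

Our second result replaces the factor $x^\eps$ in \eqref{eq:classical} by a small power of $\log x$, for all lengths.

\begin{theorem}\label{thm:quant}
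Let $\eps>0$ and $1\leq H\leq x$. Then
\[
\sup_{\alpha\in\R}|S(x,H;\alpha)|\ll x^{1/4}H^{1/2}(\log x)^{1/4+\eps}.
\]
\end{theorem}

Thus the bound $H(\log x)^{-1/3+\eps}$ of Pliego and Wang holds as soon as $H\geq x^{1/2}(\log x)^{7/6}$, and the bound $H(\log x)^{-A}$ holds for $H\geq x^{1/2}(\log x)^{2A+1/2+\eps}$. For the shortest intervals the following estimate is stronger, and it implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:kappa}
Let $\eps>0$, $1/2\leq\kappa\leq1$ and $1\leq H\leq x$. Then
\[
\sup_{\alpha\in\R}|S(x,H;\alpha)|\ll x^{1/4}H^{1/2}(\log x)^{\frac\kappa2(1-\log (2\kappa))+\eps}+H(\log x)^{\kappa-1-\kappa\log\kappa+\eps}.
\]
\end{theorem}

Summing Theorem~\ref{thm:quant} over dyadic intervals also sharpens the bound $x^{3/4+\eps}$ of \cite{BH} for the long sum.

\begin{corollary}
Uniformly in $\alpha\in\R$, one has $\sum_{n\leq x}\mu(n)e(n\alpha)\ll x^{3/4}(\log x)^{1/4+\eps}$.
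\end{corollary}

\subsection{Background and sketch outline}

Put $\ell=\log\log x$, and write $\alpha=a/q+\beta$ with $q\leq H/x^{1/2}$. As in \cite{BH,Zhan,PW}, we expand $e(an/q)$ in Dirichlet characters and $e(\beta n)$ in the functions $n^{it}$. Roughly speaking, this gives
\[
S(x,H;\alpha)\ll x^{1/4}H^{1/2}\cdot x^{\delta}\,\E\,\big|L(\tfrac12+\delta+it,\chi)\big|^{-1}
\]
for any $\delta>0$, where $\E$ is an average over about $x^{1/2}$ pairs $(t,\chi)$. A small fixed $\delta$ yields \eqref{eq:classical}. For our purposes $\delta$ must be at most a small multiple of $\ell/\log x$. So close to the critical line, a cluster of zeros can make $1/L$ very large, and negative moments are hard to control; see \cite{BF,BFH} for the case of $\zeta$.

Maier and Montgomery \cite{MM} and Soundararajan \cite{So2} avoid such clusters by letting $\delta$ depend on $t$. We instead expand
\[
\frac1{L(s,\chi)}=\sum_{k\geq0}\frac{(-1)^k}{k!}(\log L(s,\chi))^k,
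\]
which essentially sorts the integers by their number $k$ of prime factors. We integrate the $k$th term on the line $\delta=\eta(k+\ell)/\log x$, where $\eta$ is a small constant. This costs only $x^\delta=e^{\eta(k+\ell)}$, and on that line we prove
\begin{equation}\label{eq:intro-moment}
\big(\E|\log L|^k\big)^{1/k}\leq\sqrt{k\ell/(2e)}+\eta(k+\ell).
\end{equation}
The first term is what a complex Gaussian of variance $\ell$ would give. It matters that the coefficient of $k$ in the second term is small, since otherwise the resulting series in $k$ would diverge. The proof of \eqref{eq:intro-moment} uses Selberg's approximation of $\log L$ by short Dirichlet polynomials \cite{Se}. We choose their length according to the size of the values, as Soundararajan \cite{So1} and Harper \cite{Ha1} do for the moments of $\zeta$.

The largest terms have $k\approx\ell/2$, and they produce the factor $(\log x)^{1/4}$ in Theorem~\ref{thm:quant}. Almost all integers, however, have about $\ell$ prime factors. If only a small saving is wanted, we may use a familiar device of Erd\H{o}s and bound the terms with $k<(1-\eps)\ell$ trivially. The factor then drops to about $(\log x)^{(1-\log2)/2}$, which gives Theorem~\ref{thm:main}.

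\subsection*{Limiting cases}
Cancellation is expected for all $H\geq x^\eps$. The natural target for methods based on $L$-functions is the range $H/x^{1/2}\to\infty$, and we fall short of it by the factor $(\log x)^{1-\log2+\eps}$. The limiting case has $k\approx\ell$ and $q\approx H/x^{1/2}$. There \eqref{eq:intro-moment} already agrees with the Gaussian prediction. A smaller exponent therefore seems to require cancellation in the average over $(t,\chi)$, which we lose by taking absolute values.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the preliminary lemmas. In Section~\ref{sec:reduction} we decompose a smoothed sum and remove the integers with few prime factors. Section~\ref{sec:vdc} turns the remaining terms into contour integrals. Section~\ref{sec:major} treats the pole at $s=1$, and Section~\ref{sec:moments} proves \eqref{eq:intro-moment}. The theorems are deduced in Section~\ref{sec:proofs}.

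\subsection*{Notation}
We write $e(y)=e^{2\pi iy}$, $s=\sigma+it$ and $\ell=\log\log x$, and $p$ denotes a prime. We assume that $x$ is large. Implied constants may depend on $\eps$ and on the smooth weight $w$ introduced below, but never on $\alpha$, $H$ or $k$. In Sections~\ref{sec:prelim} and~\ref{sec:moments} they are absolute.

\section{Preliminaries}\label{sec:prelim}

We begin with two results that we quote.

\begin{theorem}[Alp\"oge--Claude \cite{Al}; see \cite{Banks,Liu}]\label{thm:grh}
For every Dirichlet character $\chi$, the function $L(s,\chi)$ has no zeros in the half-plane $\sigma>1/2$.
\end{theorem}

Hence $\log L(s,\chi)$, defined for $\sigma>1$ by its Dirichlet series, continues analytically to $\sigma>1/2$. When $\chi$ is principal, the segment $(1/2,1]$ has to be removed.

\begin{lemma}[Shiu \cite{Shiu}]\label{lem:shiu}
Let $f$ be multiplicative with $0\leq f\leq1$. If $y\geq2$ and $y^{1/2}\leq Y\leq y$, then
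\[
\sum_{y<n\leq y+Y}f(n)\ll\frac{Y}{\log y}\exp\Big(\sum_{p\leq y}\frac{f(p)}p\Big).
\]
\end{lemma}

\subsection{Mean values of Dirichlet polynomials}

Given an integer $r\geq1$ and an interval $J$ of length $|J|\geq1$, put
\[
\E F=\frac1{\phi(r)|J|}\sum_{\chi\bmod r}\int_JF(t,\chi)\rd t,\qquad \|F\|_k=(\E|F|^k)^{1/k}.
\]
We write $\mathbb P$ for the corresponding probability measure.

\begin{lemma}[Mean value estimate]\label{lem:mvt}
Let $m\geq1$ be an integer, let $y^m\leq r|J|$, and let $a_p\in\mathbb C$. For $\nu\in\{1,2\}$ one has
\[
\E\,\Big|\sum_{p^\nu\leq y}a_p\chi(p^\nu)p^{-i\nu t}\Big|^{2m}\leq7\,m!\,\Big(\sum_{p^\nu\leq y}|a_p|^2\Big)^m.
\]
\end{lemma}

\begin{proof}
Write the $m$th power of the polynomial as $\sum_{n\leq y^m}b_n\chi(n)n^{-it}$. Multinomial coefficients are at most $m!$, so $\sum|b_n|^2\leq m!(\sum|a_p|^2)^m$.

Let $t_J$ be the midpoint of $J$, and let $F(t)=(\sin u/u)^2$ with $u=(t-t_J)/(2|J|)$. Then $F\geq0.9$ on $J$ and $\int F=2\pi|J|$. Moreover $\int F(t)e^{-i\xi t}\rd t=0$ for $|\xi|\geq1/|J|$. We majorize $\mathbf 1_J$ by $F/0.9$ and expand the square. The sum over $\chi$ forces $n\equiv n'\pmod r$. If $n\neq n'$, then $|\log(n/n')|\geq r/y^m\geq1/|J|$. Only the diagonal remains, and $2\pi/0.9<7$.
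\end{proof}

\subsection{A single $L$-function}

Let $\Lambda_X(n)$ equal $\Lambda(n)$ for $n\leq X$, equal $\Lambda(n)\log(X^2/n)/\log X$ for $X<n\leq X^2$, and vanish for $n>X^2$. The next lemma follows Selberg's method; compare \cite[\S\S14.20--14.21]{Ti}.

\begin{lemma}[Approximation of $\log L$]\label{lem:selberg}
Let $\chi$ be a character modulo $q\leq x$ and let $|t|\leq x^2$. If $\chi$ is principal, assume that $|t|\geq1$. Let $e^2\leq X\leq x$ and $\lambda=1/\log X$, and put
\[
D_X=\lambda\sum_n\frac{\Lambda_X(n)\chi(n)}{n^{1/2+\lambda+it}},\qquad E=\lambda\log x+|D_X|+E_0,
\]
where $E_0=X/t^2$ if $\chi$ is principal and $E_0=0$ otherwise. Then for $0<\delta\leq1/2$ and $\delta'=\max(\delta,\lambda)$ one has
\[
\log L(\tfrac12+\delta+it,\chi)=\sum_{n\geq2}\frac{\Lambda_X(n)\chi(n)}{n^{1/2+\delta'+it}\log n}+O\Big(E\Big(1+\log\frac{\delta'}\delta\Big)\Big).
\]
\end{lemma}

\begin{proof}
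Let $\chi^*$ be the primitive character inducing $\chi$. By Theorem~\ref{thm:grh}, the nontrivial zeros of $L(s,\chi^*)$ have the form $\rho=1/2+i\gamma$. There are $O(\log(q(|u|+2)))$ of them with $|\gamma-u|\leq1$, and
\begin{equation}\label{eq:partial}
\frac{L'}L(s,\chi)=\sum_{|\gamma-t|\leq1}\frac1{s-\rho}+O\big(\log(q(|t|+2))\big)\qquad(1/2<\sigma\leq2).
\end{equation}
For $\chi^*$ these facts are in \cite[Chapters 15 and 16]{Da}, and the Euler factors at $p\mid q$ contribute $O(\log q)$. Put
\[
s_1=\tfrac12+\lambda+it,\qquad Z=\sum_\rho\frac\lambda{|s_1-\rho|^2}.
\]
Taking real parts in \eqref{eq:partial} gives
\begin{equation}\label{eq:Z}
Z=\Re\frac{L'}L(s_1,\chi)+O(\log x).
\end{equation}

For $\sigma\geq1/2+\lambda$, Selberg's identity gives
\[
-\frac{L'}L(s,\chi)=\sum_n\frac{\Lambda_X(n)\chi(n)}{n^s}+\lambda\sum_\rho\frac{X^{2(\rho-s)}-X^{\rho-s}}{(\rho-s)^2}+O\big(X^{1/2-\sigma}(\log x+E_0)\big).
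\]
Indeed, for $\chi^*$ the sum over $n$ equals
\[
-\frac\lambda{2\pi i}\int_{(2)}\frac{L'}L(s+v,\chi^*)\frac{X^{2v}-X^v}{v^2}\rd v,
\]
and one moves the line to the left. The trivial zeros contribute $O(X^{-\sigma})$, and the pole, if there is one, contributes $O(X^{1/2-\sigma}E_0)$. Passing from $\chi^*$ to $\chi$ adds an error of at most $\sum_{p\mid q}\sum_{p^j>X}p^{-j\sigma}\log p\ll X^{-\sigma}\log x$.

Since $|s-\rho|\geq|s_1-\rho|$, it follows that
\begin{equation}\label{eq:selberg}
\Big|\frac{L'}L(s,\chi)+\sum_n\frac{\Lambda_X(n)\chi(n)}{n^s}\Big|\leq X^{1/2-\sigma}\big(2Z+O(\log x+E_0)\big).
\end{equation}
At $s=s_1$, this and \eqref{eq:Z} give $Z\leq(2/e)Z+O(E/\lambda)$. Hence $Z$ and $(L'/L)(s_1,\chi)$ are both $O(E/\lambda)$. Integrating \eqref{eq:selberg} over $\sigma\geq1/2+\delta'$ proves the lemma when $\delta\geq\lambda$.

Now let $\delta<\lambda$, and let $s=1/2+u+it$ with $\delta\leq u\leq\lambda$. Then $|s-\rho|\geq(u/\lambda)|s_1-\rho|$, so \eqref{eq:partial} gives
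\[
\Big|\frac{L'}L(s,\chi)-\frac{L'}L(s_1,\chi)\Big|\leq\sum_\rho\frac\lambda{|s-\rho||s_1-\rho|}+O(\log x)\leq\frac\lambda uZ+O(\log x).
\]
Thus $(L'/L)(s,\chi)\ll E/u$. We integrate over $\delta\leq u\leq\lambda$ and use the case $\delta=\lambda$.
\end{proof}

\section{Sorting by the number of prime factors and reduction}\label{sec:reduction}

We prove Theorems~\ref{thm:quant} and~\ref{thm:kappa} together. They correspond, respectively, to the following two choices of parameters:
\begin{enumerate}
\item[(a)] $z=1$, $K=0$ and $\Delta=0$;
\item[(b)] $z=\sqrt{2\kappa}$, $K=\kappa\ell$ and $\Delta=\kappa^{-K}(\log x)^{\kappa-1}=(\log x)^{\kappa-1-\kappa\log\kappa}$.
\end{enumerate}
Put $\Gamma=z^{-K}(\log x)^{z^2/4}$. This equals $(\log x)^{1/4}$ in case (a) and $(\log x)^{\frac\kappa2(1-\log(2\kappa))}$ in case (b). In both cases $\Gamma\geq1$ and $1\leq z\leq\sqrt2$. Our main task is the following smoothed estimate.

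\begin{proposition}\label{prop:smooth}
Let $w$ be a fixed smooth function supported in $[0,1]$, and let $x^{1/2}\leq H\leq x$. Then, uniformly in $\alpha\in\R$,
\[
S_w:=\sum_n\mu(n)w\Big(\frac{n-x}H\Big)e(n\alpha)\ll(\log x)^\eps\big(\Gamma x^{1/4}H^{1/2}+\Delta H\big).
\]
\end{proposition}

The proof will be completed in Section~\ref{sec:proofs}. By Dirichlet's theorem we may write $\alpha=a/q+\beta$ with $(a,q)=1$, $1\leq q\leq H/x^{1/2}$ and $q|\beta|\leq x^{1/2}/H$. Set
\[
W(y)=w\Big(\frac{y-x}H\Big)e(\beta y),\qquad U=\frac xH+|\beta|H,\qquad t_0=-2\pi\beta x.
\]
Then
\begin{equation}\label{eq:sizes}
q\leq x^{1/2},\qquad U\geq1,\qquad qU\leq2x^{1/2},\qquad|t_0|\leq2\pi x.
\end{equation}

Define $\Pi_k(m)\geq0$ by $\sum_m\Pi_k(m)m^{-s}=(\log\zeta(s))^k/k!$. Then $\mu=\sum_{k\geq0}(-1)^k\Pi_k$. Since $\Pi_k(m)=0$ for $m<2^k$, only $k\leq2\log x$ contribute when $m\leq2x$. Every squarefree $n$ is uniquely of the form $dm$ with $d\mid q$ and $(m,q)=1$. Writing $r=q/d$ from now on, we obtain
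\begin{equation}\label{eq:decomp}
S_w=\sum_{d\mid q}\mu(d)\sum_{0\leq k\leq2\log x}(-1)^kS_{d,k},\qquad S_{d,k}=\sum_{(m,q)=1}\Pi_k(m)e\Big(\frac{am}r\Big)W(dm).
\end{equation}

\begin{lemma}[Few prime factors]\label{lem:few}
One has $\sum_{d\mid q}\sum_{0\leq k<K}|S_{d,k}|\ll\ell\Delta H$.
\end{lemma}

\begin{proof}
In case (a) the sum is empty. In case (b), since $\kappa\leq1$,
\[
\sum_{k<K}\Pi_k(m)\leq\kappa^{-K}\sum_{k\geq0}\kappa^k\Pi_k(m)=\kappa^{-K}f(m),
\]
where $\sum f(m)m^{-s}=\zeta(s)^\kappa$. The function $f$ is multiplicative, with $0\leq f\leq1$ and $f(p)=\kappa$. As $x/d\geq H/d\geq x^{1/2}$, Lemma~\ref{lem:shiu} gives
\[
\sum_{k<K}|S_{d,k}|\ll\kappa^{-K}\frac Hd(\log x)^{\kappa-1}=\frac{\Delta H}d.
\]
Finally, $\sum_{d\mid q}1/d\ll\ell$.
\end{proof}

\section{van der Corput estimate and the contours}\label{sec:vdc}

To treat the terms with $k\geq K$, we need bounds for the Mellin transform $\widetilde W(s)=\int_0^\infty W(y)y^{s-1}\rd y$.

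\begin{lemma}\label{lem:mellin}
For $1/2\leq\sigma\leq2$ one has $\widetilde W(s)\ll Hx^{\sigma-1}$ and
\[
\widetilde W(s)\ll x^{\sigma-1/2}\Big(\frac HU\Big)^{1/2}\Big(1+\frac{|t-t_0|}U\Big)^{-2}.
\]
\end{lemma}

\begin{proof}
Substituting $y=e^v$ gives $\widetilde W(s)=\int A(v)e^{i\Phi(v)}\rd v$, where
\[
A(v)=w\Big(\frac{e^v-x}H\Big)e^{\sigma v},\qquad\Phi(v)=2\pi\beta e^v+tv.
\]
The function $A$ is supported on an interval of length at most $H/x$, and $A^{(j)}\ll x^\sigma(x/H)^j$ for $0\leq j\leq2$. This gives the first bound. On that interval,
\[
|\Phi'-(t-t_0)|\leq2\pi|\beta|H,\qquad|\Phi''|=|\Phi'''|\asymp|\beta|x.
\]
The first bound and the second derivative test give
\[
\widetilde W(s)\ll x^\sigma\big((x/H)^2+|\beta|x\big)^{-1/2}=x^{\sigma-1/2}(H/U)^{1/2},
\]
which suffices for $|t-t_0|\leq4\pi U$.

Otherwise $|\Phi'|\geq|t-t_0|/2$, while $\Phi''$ and $\Phi'''$ are $O((x/H)|t-t_0|)$. Two integrations by parts give
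\[
\widetilde W(s)\ll x^\sigma\frac Hx\Big(\frac x{H|t-t_0|}\Big)^2,
\]
and this is acceptable because $x/H\leq U$.
\end{proof}

For a character $\chi$ modulo $r$, let $\chi_q$ be the character modulo $q$ that it induces. Expanding $e(am/r)$ in characters and applying Mellin inversion, we have
\[
S_{d,k}=\frac1{\phi(r)}\sum_{\chi\bmod r}\tau(\overline\chi)\chi(a)\,\frac1{2\pi i}\int_{(2)}\frac{(\log L(s,\chi_q))^k}{k!}\widetilde W(s)d^{-s}\rd s.
\]
The Gauss sums satisfy $|\tau(\overline\chi)|\leq r^{1/2}$, and that of the principal character is $\mu(r)$.

Let $0<\eta\leq1/20$ be a constant, to be chosen in terms of $\eps$. For $0\leq k\leq2\log x$ put
\[
\delta_k=\frac{\eta(k+\ell)}{\log x},\qquad\sigma_k=\frac12+\delta_k<\frac34.
\]
For nonprincipal $\chi$ we move the line of integration to $\sigma=\sigma_k$. For principal $\chi$ we do the same, but replace the part $|t|<1$ of the new line by the polygonal path
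\[
\mathcal C_k:\quad\sigma_k-i\ \to\ \tfrac34-i\ \to\ 1+\tfrac1{\log x}\ \to\ \tfrac34+i\ \to\ \sigma_k+i.
\]
These shifts are justified by Theorem~\ref{thm:grh} and Lemma~\ref{lem:mellin}, since \eqref{eq:partial} shows that $\log L$ grows at most logarithmically in $|t|$ for $\sigma_k\leq\sigma\leq2$.

Define
\begin{equation}\label{eq:G}
G_\delta(t,\chi)=\begin{cases}0&\text{if $\chi$ is principal and $|t|<1$},\\ \log L(\frac12+\delta+it,\chi_q)&\text{otherwise}.\end{cases}
\end{equation}
We have shown that $S_{d,k}=M_{d,k}+V_{d,k}$. Here, with $\chi_0$ the principal character modulo $q$,
\[
M_{d,k}=\frac{\mu(r)}{\phi(r)}\,\frac1{2\pi i}\int_{\mathcal C_k}\frac{(\log L(s,\chi_0))^k}{k!}\widetilde W(s)d^{-s}\rd s.
\]
The term $V_{d,k}$ comes from the vertical lines. By Lemma~\ref{lem:mellin}, and with the convention $0^0=1$,
\begin{equation}\label{eq:V}
V_{d,k}\ll e^{\eta(k+\ell)}\Big(\frac{rH}{dU}\Big)^{1/2}\frac1{\phi(r)}\sum_{\chi\bmod r}\int_\R\frac{|G_{\delta_k}(t,\chi)|^k}{k!}\Big(1+\frac{|t-t_0|}U\Big)^{-2}\rd t.
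\end{equation}

\section{Major-arc analysis}\label{sec:major}

When $q$ and $\beta$ are small, the individual terms $M_{d,k}$ can be large. Their alternating sum is small because $1/L(s,\chi_0)$ is holomorphic at $s=1$.

\begin{lemma}\label{lem:major}
One has
\[
\sum_{d\mid q}\Big|\sum_{K\leq k\leq2\log x}(-1)^kM_{d,k}\Big|\ll H(x^{-1/4}+\Delta).
\]
\end{lemma}

\begin{proof}
Put $B=-\sum_{p\mid q}\log(1-p^{-1/2})$. Then $e^B\ll q^{1/8}$, and $|\log L(s,\chi_0)-\log\zeta(s)|\leq B$ on $\mathcal C_k$. Lemma~\ref{lem:mellin} gives
\[
\widetilde W(s)d^{-s}\ll\frac Hd\Big(\frac xd\Big)^{\sigma-1}.
\]
We first estimate the integrals without the factor $\mu(r)/\phi(r)$. On the two horizontal segments of $\mathcal C_k$ we have $\log\zeta(s)\ll1$ and $\sigma\leq3/4$. Summed over $k$, these segments contribute
\begin{equation}\label{eq:horizontal}
\ll e^B\frac Hd\Big(\frac xd\Big)^{-1/4}.
\end{equation}

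The remaining part $\mathcal C$ of the path does not depend on $k$. On it $|s-1|\gg1/\log x$, so $|\log L(s,\chi_0)|\leq A$ with $A=\ell+B+O(1)$. Since $x/d\geq x^{1/2}$, we also have
\[
\int_{\mathcal C}|\widetilde W(s)d^{-s}|\,|\mathrm ds|\ll\frac H{d\log x}.
\]
On $\mathcal C$ we use the identity
\[
\sum_{K\leq k\leq2\log x}\frac{(-\log L)^k}{k!}=\frac1L-\sum_{0\leq k<K}\frac{(-\log L)^k}{k!}-\sum_{k>2\log x}\frac{(-\log L)^k}{k!}.
\]
For the first term on the right we move $\mathcal C$ to the segment from $3/4-i$ to $3/4+i$, and obtain the bound \eqref{eq:horizontal} again. The second term is absent in case (a). In case (b) it is at most $\kappa^{-K}e^{\kappa A}\ll e^B\Delta\log x$ in absolute value. The third is at most $x^{-2}e^{eA}\ll x^{-1}$.

As $d^{3/4}\phi(r)\gg q^{3/4}$, the sum over $k$ in the lemma is therefore
\[
\ll\frac{e^BH}{d\phi(r)}\big((x/d)^{-1/4}+\Delta\big)\ll q^{-5/8}H(x^{-1/4}+\Delta).
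\]
Summing over $d\mid q$ completes the proof.
\end{proof}

\section{Moment estimates}\label{sec:moments}

We now prove \eqref{eq:intro-moment}. For most pairs $(t,\chi)$ we can apply Lemma~\ref{lem:selberg} with a polynomial long enough to make the error a small multiple of $k+\ell$. Where this fails, we pass to shorter and shorter polynomials. The error then grows, but the exceptional sets shrink much faster.

\begin{proposition}[Moments of $\log L$]\label{prop:moment}
Let $0<\eta\leq1/20$, and let $x$ be large in terms of $\eta$. Let $r\mid q$ with $q\leq x$, and let $J\subseteq[-x^2,x^2]$ be an interval with $|J|\geq1$ and $r|J|\geq x^{1/4}$. Suppose that $k$ is an integer and
\[
1\leq k\leq2\log x,\qquad\frac{\eta(k+\ell)}{\log x}\leq\delta\leq\frac14.
\]
Then the function $G_\delta$ in \eqref{eq:G} satisfies
\[
\|G_\delta\|_k\leq\sqrt{\frac{k\ell}{2e}}+\eta(k+\ell).
\]
\end{proposition}

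\begin{proof}
Put $N=k+\ell\leq3\log x$. Let $0<\eta'\leq\eta/16$ be a constant chosen at the end, and let $m_0=\lceil\eta'N\rceil$. Then $m_0\to\infty$ as $x\to\infty$, uniformly in $k$, and
\[
m_0\leq2\eta'N\leq\frac{\eta N}8\leq\frac{\log x}{16}.
\]
Put $m_j=2^jm_0$ for $0\leq j\leq j_1$, where $j_1$ is determined by $(\log x)/32<m_{j_1}\leq(\log x)/16$. Set
\[
X_j=x^{1/(8m_j)}\geq e^2,\qquad y_j=x^{1/m_j^2}\leq X_j.
\]

\emph{Step 1: the exceptional sets.} We apply Lemma~\ref{lem:selberg} to $\chi_q$ with $X=X_j$. Here $\lambda=8m_j/\log x\leq2^j\delta$, so $\delta'\leq2^j\delta$. Write the sum over $n\geq2$ in that lemma as $P_j+R_j$, where $P_j$ is the contribution of the primes $p\leq y_j$. Let $\mathcal B_j$ be the set of pairs $(t,\chi)$ for which at least one of the following holds:
\[
|R_j|>m_j;\qquad|D_{X_j}|>m_j;\qquad\chi\text{ is principal and }1\leq t^2<X_j/m_j.
\]
Outside $\mathcal B_j$, either $G_\delta=0$ or the lemma applies with $E\leq10m_j$. Hence there is an absolute constant $C$ such that
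\begin{equation}\label{eq:good}
|G_\delta|\leq|P_j|+C(j+1)m_j\qquad\text{outside }\mathcal B_j.
\end{equation}
Since $X_{j_1}\leq e^4$ and $m_{j_1}$ is large, the set $\mathcal B_{j_1}$ is empty.

\emph{Step 2: their measure.} We claim that
\begin{equation}\label{eq:bad}
\mathbb P(\mathcal B_j)\leq m_j^{-m_j/2}.
\end{equation}
Write $m=m_j$ and $X=X_j$. As $(X^2)^m=x^{1/4}\leq r|J|$, Lemma~\ref{lem:mvt} bounds the $2m$th moments of the parts of $R_j$ and $D_X$ supported on primes and on squares of primes. By Mertens' estimates,
\[
\sum_{y_j<p\leq X^2}\frac1p\ll\log m,\qquad\frac1{(\log X)^2}\sum_{p\leq X^2}\frac{(\log p)^2}p\ll1.
\]
The first of these holds also when $y_j<2$, because then $\log X\ll m$. The coefficient at $p^2$ is $O(1/p)$, and the higher prime powers contribute $O(1)$ pointwise. Therefore
\[
\|R_j\|_{2m}+\|D_X\|_{2m}\ll\sqrt{m\log m}.
\]
By Markov's inequality, the first two events defining $\mathcal B_j$ have probability at most $(C'\log m/m)^m$, with $C'$ absolute.

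The third event is empty if $X\leq m$. If $X>m$, then $m^m<X^m=x^{1/8}$. Since $\phi(r)\gg r/\log x$, the event then has probability at most
\[
\frac{2X^{1/2}}{\phi(r)|J|}\ll x^{1/16-1/4}\log x\ll m^{-m}.
\]
As $m$ is large, \eqref{eq:bad} follows.

\emph{Step 3: the small primes.} For large $x$ we have $k/m_0^2\leq1/(\eta'^2N)\leq1/4$, so $y_j^k\leq x^{1/4}$. Also $\sum_{p\leq y_j}1/p\leq\ell$, since $m_j$ is large. For every integer $1\leq v\leq k$, Lemma~\ref{lem:mvt} and Stirling's formula give
\[
\|P_j\|_{2v}\leq(7\,v!)^{1/(2v)}\sqrt\ell=\big(\sqrt{v/e}+O(1)\big)\sqrt\ell.
\]
Taking $v=\lceil k/2\rceil$ and $v=k$, we obtain
\begin{equation}\label{eq:P}
\|P_0\|_k\leq\sqrt{\frac{k\ell}{2e}}+O(\sqrt\ell),\qquad\|P_j\|_{2k}\ll N.
\end{equation}

\emph{Step 4: conclusion.} At each pair $(t,\chi)$ we use \eqref{eq:good} with the least $j$ for which $(t,\chi)\notin\mathcal B_j$. This gives
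\[
|G_\delta|\leq|P_0|+Cm_0+\sum_{j=1}^{j_1}\mathbf 1_{\mathcal B_{j-1}}\big(|P_j|+C(j+1)m_j\big).
\]
Since $m_{j-1}\geq2^{j-1}\eta'k$, it follows from \eqref{eq:bad} that
\[
\|\mathbf 1_{\mathcal B_{j-1}}\|_{2k}\leq m_{j-1}^{-m_{j-1}/(4k)}\leq m_0^{-2^{j-3}\eta'}.
\]
By the inequalities of Minkowski and Cauchy--Schwarz, together with \eqref{eq:P},
\[
\|G_\delta\|_k\leq\sqrt{\frac{k\ell}{2e}}+2C\eta'N+O\Big(\sqrt\ell+N\sum_{j\geq1}(j+1)2^jm_0^{-2^{j-3}\eta'}\Big).
\]
Take $\eta'=\eta/(16+4C)$, so that $2C\eta'N\leq\eta N/2$. The series tends to $0$ as $m_0\to\infty$, and $\sqrt\ell\leq N/\sqrt\ell$. The error term is therefore at most $\eta N/2$ for large $x$.
\end{proof}

\begin{corollary}\label{cor:moment}
For every $\eps>0$ there is $0<\eta\leq\min(\eps,1/20)$ with the following property. Under the hypotheses of Proposition~\ref{prop:moment}, and also for $k=0$, one has
\[
\frac{\E|G_\delta|^k}{k!}\leq z^{-k}e^{-2\eta k}(\log x)^{z^2/4+\eps}\qquad(1\leq z\leq\sqrt2).
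\]
\end{corollary}

\begin{proof}
The case $k=0$ is trivial. Put $z_1=ze^{2\eta}/(1-\sqrt\eta)$. We have $ze^{2\eta}\leq2$, and $A+B\leq\max(A/(1-\sqrt\eta),B/\sqrt\eta)$ for all $A,B\geq0$. Hence Proposition~\ref{prop:moment} gives
\[
ze^{2\eta}\|G_\delta\|_k\leq\max\Big(z_1\sqrt{\frac{k\ell}{2e}},\ 2\sqrt\eta\,(k+\ell)\Big).
\]
From $k!\geq(k/e)^k$, and the inequality $(eA/u)^u\leq e^A$ with $u=k/2$, we get
\[
\frac1{k!}\Big(z_1\sqrt{\frac{k\ell}{2e}}\Big)^k\leq\Big(\frac{ez_1^2\ell}{2k}\Big)^{k/2}\leq(\log x)^{z_1^2/4}.
\]
If $2e\sqrt\eta\leq1$, then also
\[
\frac1{k!}\big(2\sqrt\eta\,(k+\ell)\big)^k\leq e^{-k}\exp\big(2e\sqrt\eta\,(k+\ell)\big)\leq(\log x)^{2e\sqrt\eta}.
\]
Both exponents are at most $z^2/4+\eps$ when $\eta$ is small in terms of $\eps$.
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Choose $\eta$ as in Corollary~\ref{cor:moment}. Fix $d\mid q$, and put
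\[
U_1=U+\frac{x^{1/4}}r,\qquad J_j=[t_0-2^jU_1,\,t_0+2^jU_1]\quad(j\geq0).
\]
Then $(1+|t-t_0|/U)^{-2}\ll\sum_{j\geq0}4^{-j}\mathbf 1_{J_j}(t)$.

We apply Corollary~\ref{cor:moment} on $J_j$ with $\delta=\delta_k$, and with $x_j=2^jx$ in place of $x$. By \eqref{eq:sizes} we have $J_j\subseteq[-x_j^2,x_j^2]$, $|J_j|\geq1$ and $r|J_j|\geq x_j^{1/4}$. The lower bound for $\delta$ holds because $(k+\log u)/u$ decreases for $u\geq e$. Since $\log x_j\leq(j+1)\log x$, the sum over $j$ converges, and \eqref{eq:V} gives
\[
V_{d,k}\ll\Big(\frac{rH}{dU}\Big)^{1/2}U_1\,z^{-k}e^{-\eta k}(\log x)^{z^2/4+2\eps}.
\]
By \eqref{eq:sizes} again,
\[
\Big(\frac{rH}{dU}\Big)^{1/2}U_1=\frac{(qUH)^{1/2}}d+\frac{x^{1/4}H^{1/2}}{(qU)^{1/2}}\ll x^{1/4}H^{1/2}\Big(\frac1d+\frac1{q^{1/2}}\Big).
\]
The last bracket sums to $O(\ell)$ over $d\mid q$. As $z\geq1$, we conclude that
\[
\sum_{d\mid q}\ \sum_{K\leq k\leq2\log x}|V_{d,k}|\ll\Gamma x^{1/4}H^{1/2}(\log x)^{3\eps}.
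\]
We insert this and Lemmas~\ref{lem:few} and~\ref{lem:major} into \eqref{eq:decomp}. Since $Hx^{-1/4}\leq x^{1/4}H^{1/2}$, the proposition follows on replacing $\eps$ by $\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quant} and~\ref{thm:kappa}]
If $H\leq2x^{1/2}$, both theorems follow from the trivial bound. Otherwise put $H_j=2^{-j}H$, and let $j_0$ be the largest $j$ with $H_j\geq2x^{1/2}$. Fix a smooth $\psi\colon\R\to[0,1]$ with $\psi(u)=0$ for $u\leq1/4$ and $\psi(u)=1$ for $u\geq1/2$. Set
\[
\Psi_j(y)=\psi\Big(\frac{y-x}{H_j}\Big)\psi\Big(\frac{x+H-y}{H_j}\Big).
\]
The function $\Psi_{j_0}$ differs from $\mathbf 1_{(x,x+H]}$ at $O(x^{1/2})$ integers, which is an acceptable error.

Let $w_0(u)=\psi(u)\psi(1-u)$, $w_1(u)=\psi(2u)-\psi(u)$ and $w_2(u)=w_1(1-u)$. These functions are smooth and supported in $[0,1]$. We have $\Psi_0(y)=w_0((y-x)/H)$ and
\[
\Psi_{j+1}(y)-\Psi_j(y)=w_1\Big(\frac{y-x}{H_j}\Big)+w_2\Big(\frac{y-(x+H-H_j)}{H_j}\Big).
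\]
Thus $\Psi_{j_0}$ is a sum of pieces to which Proposition~\ref{prop:smooth} applies, with $(x,H)$ replaced by $(x',H_j)$ for some $x'\in[x,2x]$. This replacement changes $\Gamma$ and $\Delta$ by bounded factors. Summing the resulting geometric series in $j$, we obtain
\[
S(x,H;\alpha)\ll(\log x)^\eps\big(\Gamma x^{1/4}H^{1/2}+\Delta H\big).
\]
The choices (a) and (b) of Section~\ref{sec:reduction} give the two theorems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=1-\eps$. The function $g(u)=\frac u2(1-\log(2u))$ has derivative $-\frac12\log(2u)$, so
\[
g(\kappa)\leq\frac{1-\log2}2+\frac{\eps\log2}2.
\]
The lower bound on $H$ and the condition $\eps\leq1/4$ therefore give
\[
x^{1/4}H^{1/2}(\log x)^{g(\kappa)}\leq H(\log x)^{-\eps(1-\log2)/2}\leq H(\log x)^{-\eps^2/2}.
\]
By Taylor's theorem, $\kappa-1-\kappa\log\kappa\leq-\eps^2/2$. The result now follows from Theorem~\ref{thm:kappa}, applied with $\eps^2/4$ in place of $\eps$.
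\end{proof}

\end{document}
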